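\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[margin=2.2cm]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bF}{\mathbb F}
\newcommand{\bN}{\mathbb N}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bd}{\mathbf d}
\newcommand{\one}{\mathbf 1}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fj}{\mathfrak j}
\newcommand{\sA}{\mathsf A}
\newcommand{\rad}{\mathrm{rad}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\GL}{GL}
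\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title{Commuting matrices and quivers with short paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mozgovoy extended Higman's conjecture on unitriangular groups to endomorphism algebras of projective representations of acyclic quivers, and proved that the extension is equivalent to the polynomiality of certain analogues of Kac polynomials. We find the exact bound on the paths of a quiver that guarantees these statements. The weight of a path is the total multiplicity of the projective summands attached to its vertices. If all paths have weight at most six, then all the invariants are polynomials in the size of the field. In weight seven they span the counting functions of all schemes of finite type over the integers. For the version of the conjecture due to Hennecart and Perry, the same transition occurs between paths of length four and five.
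\end{abstract}

\maketitle

\section{Introduction}
Let $K=\bF_q$ be a finite field and let $U_n\subset\GL_n(K)$ be the group of upper unitriangular matrices. A conjecture going back to Higman \cite{Hig} predicts that the class number of $U_n$, or equivalently the number of commuting pairs of strictly upper-triangular matrices, is a polynomial in $q$. This was verified for $n\le13$ in \cite{VA} and for $n\le16$ in \cite{PS}. Polynomiality results for parabolic subgroups and their unipotent radicals can be found in \cite{Mur,Evs,GR}. The analogous statement for incidence algebras of arbitrary posets is false \cite{HaP,PS}.

\medskip
Mozgovoy \cite{Moz} proposed a generalization based on path algebras. Let $Q$ be a finite acyclic quiver and let $P(i)$, for $i\in Q_0$, be its indecomposable projective representations over $K$. For $\bd\in\bN^{Q_0}$, put
$$P_\bd=\bigoplus_iP(i)^{d_i},\qquad A_\bd=\End(P_\bd).$$
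Write $A_\bd^0$, $A_\bd^*$, $A_\bd^a$ for the sets of nilpotent, invertible and arbitrary elements, and let $C_\bd^{s_1,s_2}$ be the set of commuting pairs in $A_\bd^{s_1}\times A_\bd^{s_2}$. Let $\sA_\bd$ be the number of isomorphism classes of absolutely indecomposable pairs $(P_\bd,\varphi)$ with $\varphi\in A_\bd^0$. We consider these counts as functions of $q$. The main theorem of \cite{Moz} states that
\begin{equation}\label{eq:moz}
\sum_\bd\frac{\#C_\bd^{s_1,s_2}}{\#\Aut(P_\bd)}t^\bd
=\Exp\bigg(\frac{z_{s_1}z_{s_2}}{q-1}\sum_\bd\sA_\bd t^\bd\bigg),
\qquad z_0=1,\quad z_*=q-1,\quad z_a=q,
\end{equation}
where $\Exp f(q,t)=\exp\sum_{n\ge1}f(q^n,t^n)/n$. Hence the polynomiality of any one of these families implies the polynomiality of the others. It is conjectured in \cite{Moz} that $\#C^{0,0}_\bd$ is always a polynomial in $q$, and moreover that $\sA_\bd\in\bN[q]$.

\medskip
We will determine how long the paths of $Q$ can be before polynomiality breaks down. Define the \emph{weight} of a path $i_0\to\dots\to i_r$ to be $d_{i_0}+\dots+d_{i_r}$, and let $w(Q,\bd)$ be the largest weight of a path. For the quiver $1\to\dots\to n$ and the vector $\one=(1,\dots,1)$, which give Higman's conjecture, we have $w=n$.

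To measure the failure of polynomiality, call a family of functions of $q$ \emph{universal} if, for every scheme $X$ of finite type over $\bZ$, there exist members $F_1,\dots,F_r$ of the family and polynomials $f\ne0$ and $f_1,\dots,f_r$ in $\bZ[q]$ such that
\begin{equation}\label{eq:univ}
f(q)\cdot\#X(\bF_q)=\sum_if_i(q)F_i(q)\qquad\text{for all prime powers }q.
\end{equation}
Belkale and Brosnan \cite{BB} proved that point counts of graph hypersurfaces have this property. Rossmann \cite{Ros} proved a version of it, modulo any given power of $q$, for class numbers of unipotent group schemes.

\begin{theorem}\label{th:main1}
Let $s_1,s_2\in\{0,*,a\}$.
\begin{enumerate}
\item If $w(Q,\bd)\le6$, then $\sA_\bd$ and $\#C_\bd^{s_1,s_2}$ are polynomials in $q$.
\item The functions $\sA_\one$, for acyclic quivers with $w(Q,\one)\le7$, form a universal family. So do the functions $\#C_\one^{s_1,s_2}$.
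\end{enumerate}
\end{theorem}

The first statement puts no restriction on the number of vertices or arrows, and its polynomials do not depend on the characteristic. The second statement implies that both conjectures of \cite{Moz} fail in weight seven, over every finite base field (Corollary \ref{cor:false}).

\medskip
Hennecart and Perry \cite{HeP} considered instead the set $C_\bd^\rad$ of commuting pairs in the radical of $A_\bd$. They conjectured that $\#C_\bd^\rad$ is always a polynomial in $q$, and proved this when all paths of $Q$ have length at most two. The case of the quiver $1\to\dots\to5$ is a theorem of Goodwin and R\"ohrle \cite{GR}. Here too we obtain the optimal bound.

\begin{theorem}\label{th:main2}
We have
\begin{enumerate}
\item If all paths of $Q$ have length at most $4$, then $\#C_\bd^\rad$ is a polynomial in $q$ for every $\bd$.
\item The functions $\#C_\bd^\rad$, for quivers with all paths of length at most $5$, form a universal family.
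\end{enumerate}
\end{theorem}

Let us explain where these bounds come from. We cut the quiver into two halves. A commuting pair on each half attaches a $K[x,y]$-module to every vertex, and an arrow crossing the cut contributes the cardinality of the tensor product of two such modules. When both halves have weight at most three, the modules depend on points of $\bP^1$ and on jets of plane curves, but their tensor products only detect which of these parameters coincide. In weight four one meets the module $K[x,y]/(f_1,f_2)$, for coprime quadratic forms $f_1,f_2$. It detects whether three pairs of points of $\bP^1$ are in involution, and this relation suffices to encode arithmetic. Such encodings go back to von Staudt and underlie Mn\"ev's theorem \cite{Mne}. We avoid cancellations by varying the numbers of arrows; related devices are used in \cite{BB,Ros}.

Our results do not decide Higman's conjecture itself, and we do not prove universality for a single fixed quiver. We also leave open whether the polynomials $\sA_\bd$ in Theorem \ref{th:main1}(1) have non-negative coefficients.

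\medskip
In \S\ref{sec:prelim} we make some reductions and introduce the modules that we will need. The formula for a cut of a quiver is proved in \S\ref{sec:cuts}. The polynomiality statements are proved in \S\ref{sec:poly} and the universality statements in \S\ref{sec:univ}. We finish with examples in \S\ref{sec:examples}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Endomorphism algebras}
We write paths from left to right and put $V_i=K^{d_i}$. Up to passing to the opposite algebra, which affects none of our counts, $A_\bd$ consists of the families $x=(x_\gamma)$, where $x_\gamma\in V_i\otimes V_j^*$ for a path $\gamma$ from $i$ to $j$. The product is
$$(xy)_\gamma=\sum_{\gamma=\gamma'\gamma''}x_{\gamma'}y_{\gamma''}.$$
The radical consists of the families that vanish on trivial paths.

For $B\subset Q_0$, let $Q_B$ be the quiver with vertex set $B$ whose arrows are the non-trivial paths of $Q$ meeting $B$ exactly at their two ends. If $\bd$ is supported on $B$, then replacing $Q$ by $Q_B$ preserves $A_\bd$ and $w(Q,\bd)$ and does not increase lengths of paths (cf.\ \cite{HeP}). So we can always assume that all $d_i$ are positive.

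\begin{lemma}\label{lm:flags}
The function $\#C_\bd^{0,0}$ is a $\bZ[q]$-linear combination of functions $\#C_{\bd'}^\rad$, for quivers $Q'$ and vectors $\bd'$ with $w(Q',\bd')=w(Q,\bd)$.
\end{lemma}
\begin{proof}
Put $\varepsilon(n)=(-1)^{n-1}q^{n(n-1)/2}$. Let $V\ne0$ be a vector space with two commuting nilpotent operators. By the $q$-binomial theorem, the sum of $\varepsilon(\dim W)$ over the non-zero subspaces $W$ of their common kernel is $1$. By induction,
$$\sum_{0=W_0\subsetneq\dots\subsetneq W_r=V}\ \prod_k\varepsilon(\dim W_k/W_{k-1})=1,$$
where the sum runs over the flags such that both operators map each $W_k$ to $W_{k-1}$.

Apply this identity to every $V_i$ and every pair in $C_\bd^{0,0}$, and change the order of summation. For fixed flags we count the commuting pairs in the radical of their stabilizer in $A_\bd$. This stabilizer is the algebra $A_{\bd'}$ of the quiver $Q'$ obtained by replacing each vertex $i$ with a chain $i_1\to\dots\to i_r$. The arrows into $i$ now end at $i_1$, the arrows out of $i$ start at $i_r$, and $d'_{i_k}=\dim W_k/W_{k-1}$. Finally, the number of flags with given dimensions lies in $\bZ[q]$.
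\end{proof}

\begin{lemma}\label{lm:large}
Let $X$ be a scheme of finite type over $\bZ$ and assume that $\#X(\bF_q)=f(q)$ for $q\gg0$, where $f\in\bQ(q)$. Then $f$ is a polynomial and the equality holds for all $q$.
\end{lemma}
\begin{proof}
A rational function taking integer values at infinitely many integers is a polynomial. Fix a prime $\ell$. By the rationality of the zeta function \cite{Dwo}, the sequence $\#X(\bF_{\ell^n})-f(\ell^n)$, $n\ge1$, is a linear combination of sequences $\lambda^n$ with $\lambda\ne0$. It vanishes for $n\gg0$, hence for all $n$.
\end{proof}

\subsection{Kronecker modules}
Let $R=K[x,y]=\bigoplus_nR_n$ and $\fm=(x,y)$. By a \emph{module} we mean a finite-dimensional $R$-module on which $\fm$ acts nilpotently. We put
$$\tau(L,N)=\dim_KL\otimes_RN.$$
For $p\in\bP^1(K)$, fix a representing vector, also denoted by $p$, and a non-zero form $l_p\in R_1$ vanishing on it. Let $D_p$ be the module $K[s]/(s^2)$ on which $u\in R_1$ acts as $u(p)s$.

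A \emph{Kronecker module} is a graded module $X=X_0\oplus X_1$. Morphisms of Kronecker modules preserve the grading, and the dual of $X$ is $X^\vee=X_1^*\oplus X_0^*$. The indecomposable Kronecker modules are
$$\Pi_n=R_{n-1}\oplus R_n,\qquad \Pi_n^\vee,\qquad n\ge0,$$
and the regular ones, which are self-dual and are indexed by a closed point of $\bP^1$ and a positive integer \cite[\S3.2]{Rin}. In particular, $\Pi_1=R/\fm^2$ and $\Pi_2=\fm/\fm^3$, while $D_p$ is regular. A module $M$ with $\fm^2M=0$ underlies a Kronecker module with $M_1=\fm M$, unique up to isomorphism. For Kronecker modules $X,Y$ we have
\begin{equation}\label{eq:tensor}
(X\otimes_RY)_0=X_0\otimes Y_0,\qquad (X\otimes_RY)_1\simeq\Hom(X,Y^\vee)^*,
\end{equation}
and $(X\otimes_RY)_2=0$ if $X_1=\fm X$.

\subsection{Small modules and uniform functions}
A \emph{jet} is an ideal $\fj=(f)+\fm^3$ with $f\in\fm\setminus\fm^2$. Its \emph{tangent} is the zero $p\in\bP^1(K)$ of the linear part of $f$. There are $q$ jets with tangent $p$: in coordinates with $y=l_p$, they are $(y-cx^2,x^3)$ for $c\in K$.

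A \emph{small module} is a formal direct sum of modules from the following list.
\begin{enumerate}
\item Indecomposable modules killed by $\fm^2$.
\item The modules $R/\fj$, for jets $\fj$.
\item For $p\in\bP^1(K)$, the modules
$$T_p^1=R/(l_p\fm+\fm^3),\qquad T_p^2=\fm/(l_p^2R+l_p\fm^2+\fm^4),\qquad T_p^3=\fm/(l_p\fm^2+\fm^4).$$
\item For $\Sigma\subset\bP^1(K)$ with $\#\Sigma\ge2$, the module $G_\Sigma$ with basis $e,f_p,g_p$ ($p\in\Sigma$) and action
$$ue=\sum_{p\in\Sigma}u(p)f_p,\qquad uf_p=u(p)g_p,\qquad ug_p=0,\qquad u\in R_1.$$
\end{enumerate}

A finite tuple of small modules and isomorphism classes of Kronecker modules is described by discrete data and finitely many \emph{labels}. These are closed points of $\bP^1$, jets, and the tangents of these jets. Two tuples, possibly over different finite fields, have the same \emph{type} if one description is carried to the other by a bijection of labels that sends points to points of the same degree, sends jets to jets, and respects tangents.

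A function of such tuples is called \emph{uniform} if, for every type, there exists $f\in\bQ(q)$ such that the function equals $f(q)$ on all tuples of this type over $\bF_q$, for $q\gg0$. Sums and products of uniform functions are uniform, and so is the inverse of a nowhere vanishing one.

\begin{lemma}\label{lm:sum}
The sum of a uniform function over all values of one argument having a given dimension is a uniform function of the other arguments.
\end{lemma}
\begin{proof}
Fix the type of the other arguments. The whole tuple can have only finitely many types. Up to a constant symmetry factor, the number of terms of each type is the number of ways to choose the new labels. This is a polynomial in $q$, since the number of closed points of a given degree and the number of jets with a given tangent are polynomials in $q$.
\end{proof}

It is standard that $\dim\Hom(X,Y)$ and $\#\Aut(X)$ are uniform functions of Kronecker modules. We will also use the following theorem of Deng and Ruan, which refines a result of Hubery \cite{Hub}.

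\begin{theorem}[{\cite[\S6]{DR}}]\label{th:hall}
For Kronecker modules $X,Y,Z$, the number $F^Z_{X,Y}$ of submodules $Y'\subset Z$ with $Y'\simeq Y$ and $Z/Y'\simeq X$ is a uniform function of $(X,Y,Z)$.
\end{theorem}

\begin{corollary}\label{cor:maps}
The number of morphisms of Kronecker modules $X\to Y$ with image isomorphic to $I$ and cokernel isomorphic to $C$ is a uniform function of $(X,Y,I,C)$.
\end{corollary}
\begin{proof}
This number is $\#\Aut(I)\,F^Y_{C,I}\sum_{X'}F^X_{I,X'}$.
\end{proof}

\section{Cuts of a quiver}\label{sec:cuts}
For a module $S$, let $Z(S)$ be the space of linear maps $\xi:R_1\to S$ such that $y\xi(x)=x\xi(y)$. A tuple $\xi=(\xi^k)\in Z(S)^d$ defines an extension
$$E(S,\xi)=Ke_1\oplus\dots\oplus Ke_d\oplus S,\qquad ue_k=\xi^k(u),\quad u\in R_1.$$

For a vertex $j$, put
$$N_j=\bigoplus_{\gamma:j\rightsquigarrow b}V_b^*=V_j^*\oplus N_j^\circ,\qquad N_j^\circ=\bigoplus_{j\to j'}N_{j'},$$
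where the sums run over the paths and over the arrows starting at $j$. These are right $A_\bd$-modules, so a pair $(x,y)\in C_\bd^\rad$ makes them $R$-modules. The components of $x,y$ on the paths starting at $j$ form a tuple $\xi$ of $d_j$ linear maps $R_1\to N_j^\circ$. The equation $xy=yx$ on these paths says exactly that $\xi\in Z(N_j^\circ)^{d_j}$. Thus the elements of $C_\bd^\rad$ are obtained by going through the vertices, beginning with the sinks, and choosing
\begin{equation}\label{eq:step}
\xi\in Z(N_j^\circ)^{d_j},\qquad N_j=E(N_j^\circ,\xi).
\end{equation}
Reversing the arrows gives a symmetric description in terms of the left $A_\bd$-modules
$$L_i=\bigoplus_{\gamma:a\rightsquigarrow i}V_a=V_i\oplus L_i^\circ,\qquad L_i^\circ=\bigoplus_{i'\to i}L_{i'}.$$

For modules $L,N$ and tuples $\xi\in Z(L)^d$, $\eta\in Z(N)^d$, define
$$\xi\wedge\eta=\sum_k\big(\xi^k(x)\otimes\eta^k(y)-\xi^k(y)\otimes\eta^k(x)\big),$$
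$$\Gamma_d(L,N)=q^{\dim L\dim N+\tau(L,N)}\cdot\#\{(\xi,\eta)\mid\xi\wedge\eta=0\text{ in }L\otimes_RN\}.$$
In particular, $\Gamma_0(L,N)=q^{\dim L\dim N+\tau(L,N)}$.

A \emph{cut} of $Q$ is a partition $Q_0=Q^-\sqcup Q^\circ\sqcup Q^+$ such that every arrow ending in $Q^-\cup Q^\circ$ starts in $Q^-$. Let $C^\pm$ be the sets of commuting radical pairs for the full subquivers on $Q^\pm$.

\begin{proposition}\label{pr:cut}
For any cut of $Q$, we have
$$\#C_\bd^\rad=\sum_{C^-\times C^+}\ \prod_{i\to j}\Gamma_0(L_i,N_j)\prod_{m\in Q^\circ}\Gamma_{d_m}(L_m^\circ,N_m^\circ),$$
where the first product runs over the arrows from $Q^-$ to $Q^+$.
\end{proposition}
\begin{proof}
Fix an element of $C^-\times C^+$. It determines all the modules in the formula. A path lying neither in $Q^-$ nor in $Q^+$ contains either one arrow from $Q^-$ to $Q^+$ or one vertex of $Q^\circ$, but not both. So the remaining unknowns and equations split into independent systems, one for each such arrow or vertex.

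Consider $m\in Q^\circ$ and put $L=L_m^\circ$, $N=N_m^\circ$. The paths ending at $m$ give $\xi\in Z(L)^{d_m}$, and the paths starting at $m$ give $\eta\in Z(N)^{d_m}$. The components of $x,y$ on the paths having $m$ as an interior vertex form elements $X,Y\in L\otimes_KN$, subject to
$$(x\otimes1-1\otimes x)Y-(y\otimes1-1\otimes y)X+\xi\wedge\eta=0.$$
The linear map of $(X,Y)$ appearing here has cokernel $L\otimes_RN$, so its kernel has dimension $\dim L\dim N+\tau(L,N)$. Hence the system has $\Gamma_{d_m}(L,N)$ solutions. An arrow $i\to j$ gives the same equation with $L=L_i$, $N=N_j$ and no term $\xi\wedge\eta$.
\end{proof}

\section{Polynomiality}\label{sec:poly}
We will show that, for short paths, all the ingredients of Proposition \ref{pr:cut} are uniform.

\subsection{Extensions}

\begin{proposition}\label{pr:ext}
Assume that either $S$ is semisimple, or $d=1$ and $S$ is a direct sum of modules of the form $K$, $\Pi_1$, $D_p$. Then one can attach to every $\xi\in Z(S)^d$ a small module $E\simeq E(S,\xi)$ in such a way that the number of $\xi$ with a given $E$ is a uniform function of $(S,E)$.
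\end{proposition}
\begin{proof}
If $S$ is semisimple, then $\xi$ is an arbitrary Kronecker module structure on $K^d\oplus S$. An isomorphism class $X$ of this dimension vector occurs $\#\GL_d\cdot\#\GL(S)/\#\Aut(X)$ times.

Now let $d=1$ and $S=K^a\oplus\Pi_1^b\oplus\bigoplus_pD_p^{c_p}$. Write $S=S_0\oplus\fm S$, where $S_0=K^a\oplus K^b\oplus\bigoplus_pK^{c_p}$ is spanned by the generators. The elements of $Z(S)$ are the maps
$$\xi=\xi_0+\xi_1,\qquad \xi_0(u)=v(u)+\sum_pu(p)a_p,$$
where $v:R_1\to K^a$, $a_p\in K^{c_p}$ and $\xi_1:R_1\to\fm S$ are arbitrary. Put $\Sigma=\{p\mid a_p\ne0\}$.

If $\Sigma=\emptyset$, then $\xi$ is an arbitrary linear map $R_1\to\soc S$. Regard $S$ as a Kronecker module whose part of degree one is $\soc S$. The extension is then a Kronecker module $X$. The maps $\xi$ giving $X$ correspond to the orbits of the free action of $\Aut(X)$ on pairs consisting of an embedding $S\to X$ and a vector of $X_0$ outside its image. Their number is uniform by Corollary \ref{cor:maps}.

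If $\#\Sigma\ge2$, then the map $u\mapsto\sum u(p)a_p$ is injective. Hence we can remove $\xi_1$ and $v$ by an automorphism of $S$ that adds to the identity a homomorphism from $\bigoplus D_p^{c_p}$ to $\soc S$. We obtain $E=G_\Sigma\oplus S'$, where $S'$ is obtained from $S$ by deleting one copy of $D_p$ for each $p\in\Sigma$.

Let $\Sigma=\{p\}$ and choose coordinates with $y=l_p$ and $x(p)=1$. Then $\xi(x)$ generates a summand $D_p$ of $S$. If $v(y)\ne0$, then $\xi(x)$ and $\xi(y)$ generate a summand $D_p\oplus K$, and $E$ is obtained from $S$ by replacing this summand with $T_p^1$.

Finally, let $v(y)=0$. Then
$$\xi(y)\in\fm S=yS\oplus x(K^b\oplus K^{c_p}),$$
so $\xi(y)\equiv xf\pmod{yS}$ for a unique $f=(f',f'')\in K^b\oplus K^{c_p}$. Subtracting an element of $S$ from the generator $e_1$, we can assume that $\xi(y)=xf$. This changes $\xi(x)$ only by an element of $\fm S$. There are three possibilities.
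\begin{enumerate}
\item If $f'\ne0$, then $\xi(x)$ and $f$ generate a summand $D_p\oplus\Pi_1$, which is replaced by $T_p^3$.
\item If $f'=0$ and $f''\notin Ka_p$, they generate a summand $D_p^2$, which is replaced by $T_p^2$.
\item If $f=ca_p$, the summand $D_p$ generated by $\xi(x)$ is replaced by $R/(y-cx^2,x^3)$.
\end{enumerate}
In the first two cases the isomorphism sends $e_1,f$ to $x,y\in\fm$.

All values of $f$ occur equally often as $\xi_1$ varies. So each of the cases with $\Sigma\ne\emptyset$ is realized by a number of triples $(v,(a_p),\xi_1)$ that is a polynomial in $q$, depends only on the multiplicities, and is independent of $c$.
\end{proof}

\subsection{Tensor products}

\begin{proposition}\label{pr:tau}
For small modules $L,N$, the integer $\tau(L,N)$ depends only on the type of $(L,N)$.
\end{proposition}
\begin{proof}
We can assume that $L$ and $N$ belong to our list.

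\emph{Case 1: $\fm^2L=0$.} We can replace $N$ by $N/\fm^2N$ and apply \eqref{eq:tensor}, so it is enough to identify these quotients. For a jet with tangent $p$ the quotient is $D_p$. For $T_p^1$, $T_p^2$, $T_p^3$ it is respectively $\Pi_1$, the indecomposable regular module of dimension $(2,2)$ at $p$, and $\Pi_2$. For $G_\Sigma$ with $\#\Sigma=n$ it is $\Pi_1\oplus X$, where
$$X=(K^\Sigma/R_1)\oplus(K^\Sigma/R_2)$$
and forms are mapped to $K^\Sigma$ by evaluation. If $n=2$, then $X=0$. If $n\ge3$, then $K^\Sigma/R_k=H^1(\bP^1,\mathcal O(k-n))$ for $k=1,2$, so $X\simeq\Pi_{n-3}^\vee$ by Serre duality.

\emph{Case 2: $L=G_{\Sigma'}$ and $N=G_\Sigma$.} Let $n'=\#\Sigma'$, $n=\#\Sigma$, and denote the basis of $L$ by $e',f'_{p'},g'_{p'}$. Both modules are graded, with $e,f_p,g_p$ in degrees $0,1,2$. The tensor product has dimension $1$ in degree zero and $n+n'-2$ in degree one.

In degree two the relations are
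$$u(p')\,g'_{p'}\otimes e=\sum_pu(p)\,f'_{p'}\otimes f_p,\qquad u(p)\,e'\otimes g_p=\sum_{p'}u(p')\,f'_{p'}\otimes f_p.$$
They eliminate $g'_{p'}\otimes e$ and $e'\otimes g_p$. The remaining relations say that the matrix with entries $\det(p',p)\,f'_{p'}\otimes f_p$ has zero row and column sums. Their rank is the rank of the incidence matrix of the bipartite graph on $\Sigma'\sqcup\Sigma$ with edges $(p',p)$, $p'\ne p$. Over every field this rank is $n+n'-\kappa$, where $\kappa$ is the number of components.

In degree three, the relations $u(p')\,g'_{p'}\otimes f_p=u(p)\,f'_{p'}\otimes g_p$ kill both tensors if $p\ne p'$ and identify them if $p=p'$. The relations $\sum_pu(p)\,g'_{p'}\otimes f_p=0$ kill what is left. The part of degree four is zero because $g_p\in\fm N$ and $\fm g'_{p'}=0$. Therefore $\tau(L,N)=nn'+\kappa-1$.

\emph{Case 3: $L=G_\Sigma$, and $N$ is $T_{p_0}^k$ or $R/\fj$ with tangent $p_0$.} There is an exact sequence
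$$\Tor_1^R(K,N)\xrightarrow{\ \delta\ }\bigoplus_{p\in\Sigma}D_p\otimes_RN\to G_\Sigma\otimes_RN\to K\otimes_RN\to0.$$
By Case 1, it remains to find the rank of $\delta$. Present $N$ as a quotient of $R\otimes F$ by relations $r=r_1+r_2+\dots$, where $r_k\in R_k\otimes F$. Then $D_p\otimes_RN=F\oplus s(F/W_p)$, where $W_p$ is spanned by the vectors $r_1(p)$. The image of $\delta$ is spanned by the elements
$$\big(r_1(p)+s\,r_2(p)\big)_{p\in\Sigma}.$$
Take $y=l_{p_0}$ and put $n=\#(\Sigma\setminus\{p_0\})\ge1$. We obtain
$$\begin{array}{c|l|c}
N&\text{relations}&\text{rank of }\delta\\\hline
R/\fj&(y-cx^2)e,\ x^3e&1\\
T^1_{p_0}&xye,\ y^2e,\ x^3e&\min(2,n)\\
T^2_{p_0}&ye-xf,\ yf,\ x^2f,\ x^3e&2\\
T^3_{p_0}&ye-xf,\ x^2f,\ xyf,\ y^2f,\ x^3e&1+\min(3,n)
\end{array}$$
Indeed, in each row the non-zero linear parts have independent values at any $p\ne p_0$. In the second row we evaluate $yR_1$ on $\Sigma$. In the third row $f\in W_p$ for all $p$, so $x^2f$ contributes nothing. In the last row $f\in W_p$ only for $p=p_0$, so the quadratic relations contribute the evaluation of $R_2$ at $n$ distinct points.

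\emph{Case 4: each of $L,N$ is of the form $R/\fj$ or $T_p^k$.} For two jets, $\tau$ equals $3$ if they coincide, $2$ if they are distinct with the same tangent, and $1$ otherwise. In the other cases, choose coordinates such that the forms $l_p$ involved are among $x,y$. The substitutions $y\mapsto y+cx^2$ and $x\mapsto x+cy^2$ preserve the ideals defining the modules $T_p^k$. So if a jet is present, we can assume it is a monomial ideal. Now both modules have monomial bases, and $x,y$ send each basis vector to a basis vector or to zero. The relations in $L\otimes_RN$ identify two basis tensors or kill one, so its dimension is independent of the field.
\end{proof}

\subsection{Vertices on the cut}

\begin{proposition}\label{pr:middle}
For every $d\ge0$, the function $\Gamma_d(L,N)$ is uniform on modules killed by $\fm^2$.
\end{proposition}
\begin{proof}
Grade $L,N$ so that $L_1=\fm L$ and $N_1=\fm N$, and put $V=K^d$. An element $\xi\in Z(L)^d$ is a sum $\xi_0+\xi_1$, where $\xi_1:R_1\otimes V\to L_1$ is an arbitrary linear map and $\xi_0:R_1\otimes V\to L_0$ extends uniquely to a morphism of Kronecker modules $\Pi_2\otimes V\to L$. Similarly $\eta=\eta_0+\eta_1$, with a morphism $\eta_0:\Pi_2\otimes V^*\to N$. Let $\bar L,\bar N$ be the cokernels of these morphisms. The equation $\xi\wedge\eta=0$ splits into
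\begin{equation}\label{eq:two}
\xi_0\wedge\eta_0=0\ \text{ in }L_0\otimes N_0,\qquad
\xi_1\wedge\eta_0+\xi_0\wedge\eta_1=0\ \text{ in }(L\otimes_RN)_1.
\end{equation}

The second equation is linear in $(\xi_1,\eta_1)$. The image of the corresponding map is spanned by $L_1\otimes\eta_0(R_1\otimes V^*)$ and $\xi_0(R_1\otimes V)\otimes N_1$. As $\Pi_2$ is generated in degree zero, the cokernel is $(\bar L\otimes_R\bar N)_1$. By \eqref{eq:tensor}, the number of solutions is a uniform function of $(L,N,\bar L,\bar N)$. It remains to count the solutions of the first equation with given $\bar L,\bar N$.

The determinant on $R_1$ gives a perfect pairing between $R_1\otimes V$ and $R_1\otimes V^*$. Let $W\subset R_1\otimes V$ be the kernel of $\xi_0$ in degree zero. The first equation in \eqref{eq:two} says that $\eta_0(W^\perp)=0$. Let $I(W)$ be the quotient of $\Pi_2\otimes V$ by the submodule generated by $W$, and define $I(W^\perp)$ in the same way. For a fixed $W$, we must choose a morphism $I(W)\to L$ injective in degree zero and an arbitrary morphism $I(W^\perp)\to N$, both with prescribed cokernels. By Corollary \ref{cor:maps} and Lemma \ref{lm:sum}, it is enough to show that the number of $W$ with prescribed classes of $I(W)$ and $I(W^\perp)$ is uniform.

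Contraction with the determinant makes $X=W\oplus V$ a Kronecker module. Every $X$ with $\dim X_1=d$ and no summand $\Pi_0^\vee$ arises from exactly $\#\GL(V)/\#\Aut(X)$ subspaces. The modules $I(W)$ and $I(W^\perp)$ are additive in $X$, so we need only compute them for indecomposable $X$.

If $X$ is regular, then in suitable coordinates $W=\{y\otimes v-x\otimes Tv\}$ for some $T\in\End(V)$. The subspace $W^\perp$ has the same form with $T^*$ in place of $T$, and $I(W)\simeq I(W^\perp)\simeq X$.

For the other modules, note that $X\mapsto V\oplus(R_1\otimes V)/W$ is a reflection functor \cite{BGP}. Applying it twice gives $I(W)$. Applying it once and dualizing gives the Kronecker module attached to $W^\perp$. So $X=\Pi_n$ gives
$$I(W)\simeq\Pi_{n+2},\qquad I(W^\perp)\simeq\Pi_{n-1}^\vee,$$
where $\Pi_{-1}=0$, and $X=\Pi_{n+1}^\vee$ gives the same two modules in the opposite order. These rules preserve labels and do not depend on the field, which proves the claim.
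\end{proof}

\subsection{Proof of polynomiality}

\begin{theorem}[cf.\ Theorem \ref{th:main2}(1)]\label{th:poly}
Assume that $w(Q,\bd)\le6$, or that all paths of $Q$ have length at most $4$. Then $\#C_\bd^\rad$ is a polynomial in $q$.
\end{theorem}
\begin{proof}
We can assume that all $d_i>0$. Suppose first that $w(Q,\bd)\le6$, and let $h(i)$ be the largest weight of a path ending at $i$. Put
$$Q^-=\{i\mid h(i)\le3\},\qquad Q^+=\{i\mid h(i)-d_i\ge3\}.$$
The set $Q^\circ$ of the remaining vertices is given by $h(m)-d_m\le2$ and $h(m)\ge4$. This is a cut, since $h(i)\le h(j)-d_j$ for every arrow $i\to j$. For $m\in Q^\circ$, a path ending at a predecessor of $m$ or starting at a successor of $m$ has weight at most $2$. Hence $\fm^2$ kills $L_m^\circ$ and $N_m^\circ$.

Paths in $Q^\pm$ have weight at most $3$. Let $j\in Q^+$. If all successors of $j$ are sinks, then $N_j^\circ$ is semisimple. Otherwise $d_j=1$, and each successor $j'$ is either a sink, or has $d_{j'}=1$ and only sinks as successors. In the latter case $N_{j'}$ is an extension of $K$ by a semisimple module, so it is a sum of modules $K$, $\Pi_1$, $D_p$. Thus Proposition \ref{pr:ext} applies to every step \eqref{eq:step} in $Q^+$, and by symmetry to every step in $Q^-$.

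Suppose now that all paths have length at most $4$. Put a vertex in $Q^-$, $Q^\circ$ or $Q^+$ according as the longest path ending at it has length $\le1$, equal to $2$, or $\ge3$. This is a cut, and paths in $Q^\pm$ have length at most $1$. Again $\fm^2$ kills $L_m^\circ$ and $N_m^\circ$ for $m\in Q^\circ$, and Proposition \ref{pr:ext} applies to every step, with $S$ semisimple.

In both situations the modules $L_i$ ($i\in Q^-$) and $N_j$ ($j\in Q^+$) are small, and the number of elements of $C^-\times C^+$ giving a prescribed tuple of small modules is uniform. The factors in Proposition \ref{pr:cut} are uniform by Propositions \ref{pr:tau} and \ref{pr:middle}. By Lemma \ref{lm:sum}, $\#C_\bd^\rad$ is a rational function of $q$ for $q\gg0$. Lemma \ref{lm:large} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}(1)]
By Lemma \ref{lm:flags} and Theorem \ref{th:poly}, $\#C_{\bd'}^{0,0}$ is a polynomial for all $\bd'\le\bd$. Formula \eqref{eq:moz} then expresses $\sA_\bd$ and $\#C_\bd^{s_1,s_2}$ as rational functions of $q$ with no poles at prime powers. They take integer values there, so they are polynomials.
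\end{proof}

\section{Universality}\label{sec:univ}
It is enough to prove \eqref{eq:univ} for $q\gg0$, as we can multiply by a polynomial vanishing at the remaining prime powers. We therefore identify functions that agree for $q\gg0$, and take linear combinations over $\bQ(q)$.

\subsection{Points in involution}
For $p_1,\dots,p_6\in\bP^1(K)$, write $\Inv(p_1,\dots,p_6)$ if $p_1,\dots,p_4$ are distinct, $p_5\ne p_6$, and
$$l_{p_5}l_{p_6}\in K\,l_{p_1}l_{p_2}+K\,l_{p_3}l_{p_4}.$$
A \emph{configuration problem} is a finite system of conditions of the form $p_a\ne p_b$ or $\Inv(p_{a_1},\dots,p_{a_6})$ on unknowns $p_1,\dots,p_n\in\bP^1(K)$.

\begin{proposition}\label{pr:config}
The numbers of solutions of configuration problems form a universal family.
\end{proposition}
\begin{proof}
Given a configuration problem, fix some of the unknowns and count the solutions in the others. Call a function of several points \emph{definable} if it is a linear combination of functions obtained in this way. Definable functions are closed under products and under summation over a variable. Call a relation definable if its indicator function is, and a partial map definable if its graph is.

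Definable relations are closed under Boolean operations. They are also closed under an existential quantifier, provided that the number $F$ of witnesses always belongs to a fixed finite set $\{0,f_1(q),\dots,f_r(q)\}$, with non-zero polynomials $f_i$. Indeed, the indicator of $F\ne0$ is then $1-\prod_i(1-F/f_i)$. In particular, compositions of definable maps are definable.

Introduce three additional variables, required to be distinct, and use the coordinate on $\bP^1$ in which they are $0,1,\infty$. For $a,b,c,d\in K^*$, the relation $\Inv(0,\infty,a,b,c,d)$ means that $a\ne b$, $c\ne d$ and $ab=cd$. For given $a,b,c\in K^*$, consider the pairs $t,u\in K^*$ satisfying
$$\Inv(0,\infty,a,t,1,u),\qquad \Inv(0,\infty,b,u,c,t).$$
There are none if $ab\ne c$. If $ab=c$, then $u=at$ and $t\in K^*\setminus\{a,a^{-1},b/a,c\}$ is arbitrary, so there are between $q-5$ and $q-2$ pairs. Treating zero separately, we see that multiplication and division on $K$ are definable.

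Interchanging the roles of $0$ and $1$ shows that the map
$$\rho(a,b)=1-\frac{1-b}{1-a},\qquad a\ne1,$$
is definable. For $a\ne0,1$ we have $\rho(a,a^3)/\rho(a,a^2)=1+a$. Using $a+b=b(1+a/b)$, and treating zero separately again, we see that the sum of two distinct elements is definable.

For arbitrary $a,b,c\in K$, consider the elements $t\in K$ such that $a+(b+t)=c+t$ and each of these three sums has distinct summands. There are none if $a+b\ne c$, and between $q-3$ and $q-1$ otherwise. So addition is definable.

It follows that $X(K)\subset K^n$ is definable for every closed subscheme $X\subset\mathbb A^n_\bZ$. Summing its indicator over all variables, including $0,1,\infty$, expresses $(q^3-q)\#X(K)$ as a linear combination of numbers of solutions of configuration problems. A general scheme of finite type is a finite disjoint union of locally closed affine subschemes.
\end{proof}

\subsection{The quiver of a configuration problem}\label{sec:quiver}
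Consider a configuration problem with $n$ unknowns, $k$ conditions of the form $\Inv$, and $\nu(q)$ solutions. Let $\mathcal E$ be the set of pairs $\{a,b\}$ for which $p_a\ne p_b$ is required, either directly or as a part of a condition $\Inv$. We can assume that $a\ne b$ in each pair, as otherwise $\nu=0$.

The quiver $Q^-$ consists of an isolated vertex $o^-$, an arrow $a'\to a$ for each unknown $p_a$, and a vertex $c$ with arrows $a\to c\leftarrow b$ for each $c=\{a,b\}\in\mathcal E$. The quiver $Q^+$ consists of an isolated vertex $o^+$ and one linearly oriented chain for each condition $\Inv$. We consider two versions: the dimension vectors of these chains are either all $(1,1,1,1)$ or all $(1,2,1)$. All other vertices have dimension $1$.

Impose the following conditions on an element of $C^-\times C^+$. For all vertices $a$ and $c$ as above, and for the first vertex $j$ of every chain, we require
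\begin{equation}\label{eq:cyclic}
\tau(L_a,N_{o^+})=\tau(L_c,N_{o^+})=\tau(L_{o^-},N_j)=1.
\end{equation}
If $j$ corresponds to $\Inv(p_{a_1},\dots,p_{a_6})$, we also require
\begin{equation}\label{eq:incidence}
\tau(L_c,N_j)=4\qquad\text{for }c=\{a_1,a_2\},\ \{a_3,a_4\},\ \{a_5,a_6\}.
\end{equation}

\begin{lemma}\label{lm:gadget}
In both versions, the number of elements of $C^-\times C^+$ satisfying \eqref{eq:cyclic} and \eqref{eq:incidence} is $\nu(q)$ times a non-zero polynomial in $q$.
\end{lemma}
\begin{proof}
Since $L_{o^-}=N_{o^+}=K$, condition \eqref{eq:cyclic} says that the modules $L_a,L_c,N_j$ are cyclic. Thus $L_a\simeq D_{p_a}$ for some $p_a\in\bP^1(K)$, and each point arises in $q-1$ ways.

For $c=\{a,b\}$, we have $L_c=E(D_{p_a}\oplus D_{p_b},\xi)$. In the notation of the proof of Proposition \ref{pr:ext}, this module is cyclic exactly when $\xi_0$ has rank two. This is impossible if $p_a=p_b$. If $p_a\ne p_b$, it holds for $(q-1)^2q^4$ choices of $\xi$, and then
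$$L_c\simeq G_{\{p_a,p_b\}}\simeq R/\big((l_{p_a}l_{p_b})+\fm^3\big).$$

Write $N_j=R/I$, where $I$ has codimension $4$. Let $f_1,f_2,f_3$ be the quadratic forms attached to the three pairs in \eqref{eq:incidence}. That condition says that $I$ contains $f_1,f_2,f_3$ and $\fm^3$. The forms $f_1,f_2$ are coprime, so $(f_1,f_2)$ has codimension $4$ and contains $\fm^3$. Hence \eqref{eq:incidence} holds if and only if $I=(f_1,f_2)$ and $\Inv(p_{a_1},\dots,p_{a_6})$ holds.

It remains to count the commuting pairs on a chain with $N_j\simeq M=R/(f_1,f_2)$. They lie in the nilradical of a parabolic subalgebra of $\mathfrak{gl}_4$. Let $H\subset\GL_4$ be the corresponding parabolic subgroup. The number of pairs is $\beta=\phi\cdot\#H/\#\Aut(M)$, where $\phi$ counts the flags of submodules of $M$ with semisimple quotients of the prescribed dimensions. The algebra $M$ has Hilbert function $(1,2,1)$ and a one-dimensional socle. So $\phi=q+1$ in the first version, $\phi=1$ in the second, and $\#\Aut(M)=q^3(q-1)$. In particular, $\beta$ is a polynomial independent of $f_1,f_2$. The required number is
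\[(q-1)^n\big((q-1)^2q^4\big)^{\#\mathcal E}\beta^k\,\nu(q).\qedhere\]
\end{proof}

\begin{theorem}[cf.\ Theorem \ref{th:main2}(2)]\label{th:univ}
The functions $\#C_\one^\rad$ with $w(Q,\one)\le7$ form a universal family. So do the functions $\#C_\bd^\rad$ such that $w(Q,\bd)\le7$ and all paths of $Q$ have length at most $5$.
\end{theorem}
\begin{proof}
Conditions \eqref{eq:cyclic} and \eqref{eq:incidence} prescribe $\tau(L_i,N_j)$ for certain pairs $(i,j)\in Q^-\times Q^+$. Join $Q^-$ to $Q^+$ by $r_{ij}\ge0$ arrows $i\to j$ for each such pair. Paths in the resulting quiver have weight at most $3+4=7$. In the first version $\bd=\one$, and in the second version paths have length at most $5$. By Proposition \ref{pr:cut},
$$\#C_\bd^\rad=q^{\sum r_{ij}\dim L_i\dim N_j}\sum_{C^-\times C^+}\ \prod_{(i,j)}q^{r_{ij}\tau(L_i,N_j)}.$$
The integers $\tau(L_i,N_j)$ lie between $0$ and $20$. By Lagrange interpolation, the indicator of any given value of $\tau$ is a polynomial in $q^\tau$ with coefficients in $\bQ(q)$. So the number in Lemma \ref{lm:gadget} is a linear combination of the functions $\#C_\bd^\rad$ with $0\le r_{ij}\le20$. Now apply Proposition \ref{pr:config}.
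\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main1}(2)]
All quivers in this proof are non-empty and satisfy $w(Q,\one)\le7$. This class is closed under $Q\mapsto Q_B$ for $B\ne\emptyset$. Comparing the coefficients of $\prod_it_i$ in \eqref{eq:moz} gives
$$\frac{\#C_\one^{s_1,s_2}(Q)}{\#\Aut(P_\one)}=\sum_\pi\prod_{B\in\pi}\frac{z_{s_1}z_{s_2}}{q-1}\sA_\one(Q_B),$$
where $\pi$ runs over the set partitions of $Q_0$. By induction on $\#Q_0$, the family $\sA_\one$ and each of the families $\#C_\one^{s_1,s_2}$ generate the same $\bQ(q)$-algebra. Since $C_\one^{0,0}=C_\one^\rad$, Theorem \ref{th:univ} shows that this algebra contains the counting function of every scheme. The linear span of each family contains $1$, because of the one-vertex quiver. So it remains to show that each family is closed under products.

For $\#C_\one^{s_1,s_2}$, take disjoint unions of quivers. For $\sA_\one$, let $Q$ be obtained from $Q'\sqcup Q''$ by adding an arrow $\alpha$ from a source of $Q'$ to a sink of $Q''$. No longer path contains $\alpha$, so $Q$ belongs to our class. A nilpotent element of $A_\one$ is a triple $(\varphi',\varphi'',\varphi_\alpha)$, and conjugation only rescales $\varphi_\alpha$. Such an element is decomposable exactly when one of its conjugates commutes with the sum of the vertex idempotents over a non-empty proper subset of $Q_0$. Hence, over any field, it is indecomposable if and only if $\varphi',\varphi''$ are indecomposable and $\varphi_\alpha\ne0$. The scalar automorphisms on $Q'$ allow us to take $\varphi_\alpha=1$. Therefore $\sA_\one(Q)=\sA_\one(Q')\sA_\one(Q'')$.
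\end{proof}

In \cite{Moz} the conjectures are formulated for the extensions of a fixed finite field. They fail in this form as well.

\begin{corollary}\label{cor:false}
For every prime power $q$, there exists an acyclic quiver with $w(Q,\one)=7$ such that $\#C_\one^{0,0}(\bF_{q^n})$ is not a polynomial in $q^n$. The same is true for $\sA_\one$.
\end{corollary}
\begin{proof}
Otherwise, apply Theorem \ref{th:main1} to $X=\Spec\bF_{q^2}$. We find a polynomial $f\ne0$ such that $f(q^n)\#X(\bF_{q^n})$ is a polynomial in $q^n$. This is impossible, since it equals $0$ for odd $n$ and $2f(q^n)$ for even $n$.
\end{proof}

\subsection{Examples}\label{sec:examples}

\begin{example}
Cut the quiver $1\to2\to3\to4$ at its middle arrow and let $\bd=\one$. Each of the modules $L_2,N_3$ equals $K^2$ in one way and $D_p$ in $q-1$ ways for each $p$. We have $\tau(D_p,D_{p'})=1+\delta_{pp'}$. Proposition \ref{pr:cut} gives
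$$\#C_\one^{0,0}=q^4\big(q^4+2(q^2-1)q^2+(q-1)^2(q+1)(q^2+q\cdot q)\big)=q^6(2q^3+q^2-2q).$$
This recovers the known class number $2q^3+q^2-2q$ of $U_4$.
\end{example}

\begin{example}
Consider six distinct points, of which the first three are normalized to be $0,1,\infty$ and the others are $a,b,c$. Impose the conditions
$$\Inv(0,\infty,1,b,a,c),\qquad\Inv(0,\infty,1,c,a,b),\qquad\Inv(1,a,0,b,\infty,c).$$
The first two give $b=ac$ and $c=ab$, so $a=-1\ne1$ and $c=-b$. The third then gives $bc=1$, so $b^2=-1$. Hence $\nu(q)=2(q^3-q)$ if $q\equiv1\pmod4$, and $\nu(q)=0$ otherwise. The construction of \S\ref{sec:quiver} produces finitely many quivers with $12+15+2+12=41$ vertices and paths of length at most six. For at least one of them, the class number of the group $1+\operatorname{rad}(\bF_qQ)$ is not a polynomial in $q$.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} P.~Belkale and P.~Brosnan, \emph{Matroids, motives, and a conjecture of Kontsevich}, Duke Math. J. \textbf{116} (2003), 147--188.

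\bibitem{BGP} I.~N. Bernstein, I.~M. Gelfand, and V.~A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys \textbf{28} (1973), no.~2, 17--32.

\bibitem{DR} B.~Deng and S.~Ruan, \emph{Hall polynomials for tame type}, J. Algebra \textbf{475} (2017), 171--206, arXiv:1512.03504.

\bibitem{Dwo} B.~Dwork, \emph{On the rationality of the zeta function of an algebraic variety}, Amer. J. Math. \textbf{82} (1960), 631--648.

\bibitem{Evs} A.~Evseev, \emph{Conjugacy classes in parabolic subgroups of general linear groups}, arXiv:0801.3178.

\bibitem{GR} S.~M. Goodwin and G.~R\"ohrle, \emph{Counting conjugacy classes in the unipotent radical of parabolic subgroups of $\GL_n(q)$}, arXiv:0901.0667.

\bibitem{HaP} Z.~Halasi and P.~P. P\'alfy, \emph{The number of conjugacy classes in pattern groups is not a polynomial function}, J. Group Theory \textbf{14} (2011), 841--854.

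\bibitem{HeP} L.~Hennecart and N.~Perry, \emph{A quiver analogue of Higman's conjecture}, arXiv:2208.07738.

\bibitem{Hig} G.~Higman, \emph{Enumerating $p$-groups. I. Inequalities}, Proc. London Math. Soc. (3) \textbf{10} (1960), 24--30.

\bibitem{Hub} A.~Hubery, \emph{Hall polynomials for affine quivers}, Represent. Theory \textbf{14} (2010), 355--378.

\bibitem{Mne} N.~E. Mn\"ev, \emph{The universality theorems on the classification problem of configuration varieties and convex polytopes varieties}, Lecture Notes in Math. 1346, Springer, 1988, 527--543.

\bibitem{Moz} S.~Mozgovoy, \emph{Commuting matrices and volumes of linear stacks}, arXiv:1901.00690.

\bibitem{Mur} S.~H. Murray, \emph{Conjugacy classes in maximal parabolic subgroups of general linear groups}, arXiv:math/0001031.

\bibitem{PS} I.~Pak and A.~Soffer, \emph{On Higman's $k(U_n(\bF_q))$ conjecture}, arXiv:1507.00411.

\bibitem{Rin} C.~M. Ringel, \emph{Tame algebras and integral quadratic forms}, Lecture Notes in Math. 1099, Springer, 1984.

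\bibitem{Ros} T.~Rossmann, \emph{On the enumeration of orbits of unipotent groups over finite fields}, Proc. Amer. Math. Soc. \textbf{153} (2025), 479--495.

\bibitem{VA} A.~Vera-L\'opez and J.~M. Arregi, \emph{Conjugacy classes in unitriangular matrices}, Linear Algebra Appl. \textbf{370} (2003), 85--124.

\end{thebibliography}
\end{document}
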